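\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minimax Optimal Wasserstein Conditional Independence Testing\\ at a Single Resolution}
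\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neykov, Wasserman, Kim and Balakrishnan showed that, for $W_1$-smooth conditional laws, a multiresolution $U$-statistic tests conditional independence at $W_2$ separation of order $n^{-1/5}(\log n)^{3/4}$. We give a short proof of their theorem, for the same test and the same threshold, whose only external input is Kantorovich duality. The proof rests on the fact that the squared $W_2$ distance from a bivariate law to the product of its marginals is at most four times the $L_1$ distance between their distribution functions. As a result, the coarsest resolution of the statistic already detects every alternative. The same proof lowers the exponent of the logarithm to $1/2$, and it shows that after the finer resolutions are deleted the test attains the minimax rate $n^{-1/5}$ with no logarithmic factor.
\end{abstract}

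\section{Introduction}

We revisit the problem of testing whether $X$ and $Y$ are independent given $Z$, when departures from conditional independence (CI) are measured in the Wasserstein distance. For continuous $Z$, no valid test has nontrivial power unless the null is restricted \citep{shah2020}. A natural restriction is that the law of $(X,Y)$ given $Z=z$ be Lipschitz in $z$, either in total variation \citep{neykov2021} or in a Wasserstein distance \citep{warren2021}. The second choice allows atoms that move with $z$.

\citet{neykov2023}, henceforth NWKB, determined the minimax rate of the Wasserstein problem up to a logarithmic factor. Their test bins $Z$, discretizes $(X,Y)$ on shifted dyadic grids of about $\log n$ different resolutions, and adds up the resulting $U$-statistics. To prove that it has power they bound $W_2^2$ by a sum over all resolutions, separately for each shift of the grids.

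Our proof uses the average over shifts in place of the sum over resolutions. The quadrant to the lower left of the shift is a union of at most four cells of the coarsest grid. After averaging, that grid alone therefore controls the difference between the joint distribution function and the product of the marginal ones, and this difference controls $W_2^2$. We also argue conditionally on the bin counts, which removes all moment calculations for truncated Poisson variables.

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$ and $\Omega=[0,1]^2$, let $|\cdot|$ be the Euclidean norm, and let $\delta_u$ be the point mass at $u$. For a law $\mu$ on $\Omega$ we denote by $\mu^\times$ the product of its two marginals, and we put
\[
H_\mu(s,t)=(\mu-\mu^\times)\big([0,s)\times[0,t)\big)=\Cov_\mu\big(\one(X<s),\one(Y<t)\big).
\]
If $(X,Y,Z)$ has law $p$ on $[0,1]^3$, we abbreviate the conditional law $p_{X,Y|Z=z}$ to $\mu_z$.

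\subsection{Problem Formulation and Related Works}

For $\ell\in\{1,2\}$ and laws $\mu,\nu$ on $\Omega$, let $W_\ell^\ell(\mu,\nu)$ be the infimum of $\int|u-v|^\ell\,d\gamma(u,v)$ over couplings $\gamma$ of $\mu$ and $\nu$. Two standard facts will be used.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item The infimum defining $W_\ell$ is attained, and $W_\ell^\ell(\mu,\nu)=\sup\{\int a\,d\mu-\int b\,d\nu\}$, where the supremum is over continuous $a,b:\Omega\to\RR$ with $a(u)-b(v)\le|u-v|^\ell$ for all $u,v\in\Omega$.
\item For $\{0,1\}$-valued random variables on a common space,
\[
|\Cov(B_1,B_2)-\Cov(B_1',B_2')|\le\PP(B_1\ne B_1')+\PP(B_2\ne B_2').
\]
\end{enumerate}
\end{fact}

The first is Kantorovich duality \citep[Theorems 4.1 and 5.10]{villani2009}. The second holds because the difference of covariances is $\EE[(B_1-B_1')(B_2-\EE B_2)]+\EE[(B_1'-\EE B_1')(B_2-B_2')]$.

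The hypotheses are those of NWKB. Fix $L>0$, and call $p$ \emph{smooth} if $W_1(\mu_z,\mu_{z'})\le L|z-z'|$ for all $z,z'\in[0,1]$. Write $\cP_0$ for the laws on $[0,1]^3$ under which $X$ and $Y$ are independent given $Z$.

\begin{assumption}
Under the null, $p$ lies in the class $\cP_0^W(L)$ of smooth members of $\cP_0$.
\end{assumption}

\begin{assumption}
Under the alternative, $p$ lies in the class $\cP_1^W(L,\varepsilon)$ of smooth laws with
\[
\inf_{q\in\cP_0}\EE_Z W_2(\mu_Z,q_{X,Y|Z})\ge\varepsilon>0,
\]
where $Z$ has its marginal law under $p$.
\end{assumption}

We observe $n$ independent triples $(X_i,Y_i,Z_i)$ with law $p$. The risk of a possibly randomized test is the sum of its worst type I error over $\cP_0^W(L)$ and its worst type II error over $\cP_1^W(L,\varepsilon)$. The \emph{critical radius} $\varepsilon_n$ is the infimum of those $\varepsilon$ for which some test has risk at most $1/3$.

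NWKB proved that $\varepsilon_n$ lies between constant multiples of $n^{-1/5}$ and $n^{-1/5}(\log n)^{3/4}$. We know of no other proof of their upper bound and of no earlier improvement. \citet{lee2026} recently closed logarithmic gaps in Wasserstein goodness-of-fit and two-sample testing by tuning multiresolution tests; they do not treat CI.

Measuring dependence through $H_\mu$ goes back to \citet{hoeffding1940,hoeffding1948b}. Our bound on $W_2^2$ in terms of $H_\mu$ can be deduced from Hoeffding's covariance identity and the inequality $W_2^2\le4Z_2$, where $Z_2$ is the second Zolotarev distance. That inequality is due to \citet{rio2009} on the line and to \citet{bolbotowski2025} in every dimension, and \citet{bourguin2026} have applied it to the distance from independence of multiple Wiener--It\^o integrals. Bo{\l}botowski and Bouchitt\'e derive it from a second-order duality theorem. We prove what we need directly, with the double envelope of \citet{lasry1986}. The use of this envelope to place a $C^{1,1}$ function between two given functions is known from the proof of Ilmanen's lemma by \citet{bernard2010}.

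\subsection{Organization}

Section~\ref{sec:testing} describes the test and contains the whole proof of the main theorem. Section~\ref{sec:lower} verifies the matching lower bound of NWKB, and Section~\ref{sec:discussion} has closing remarks.

\section{Wasserstein Testing}\label{sec:testing}

We write the statistic of NWKB in terms of one inner product on signed measures, and we leave the number $K$ of resolutions free. One argument then covers both their test and its single-resolution version.

\subsection{Upper Bound}

Let $n\ge2$ and set
\[
d=\lceil n^{2/5}\rceil,\qquad J=\lceil\log_2d\rceil,\qquad h=2^{-J-1},\qquad G=\{0,h,2h,\dots,1\}.
\]
Then $d\le2n^{2/5}$, $n\le d^{5/2}\le6n$ and $h\le1/(2d)\le1/4$. For $s\in G$ and $k\in[J]$, let $\cI_s^k$ be the partition of $[0,1]$ induced by the intervals $[s+j2^{-k},s+(j+1)2^{-k})$, $j\in\ZZ$. Let the shift $\eta=(\eta_1,\eta_2)$ be uniform on $G^2$, and let the grid $Q^k_\eta$ consist of the cells $I\times I'$ with $I\in\cI^k_{\eta_1}$ and $I'\in\cI^k_{\eta_2}$. The next inequality, proved in Section~\ref{sec:transport}, will connect the coarsest grid $Q^1_\eta$ with $W_2$.

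\begin{lemma}\label{lem:transport}
Every law $\mu$ on $\Omega$ satisfies $W_2^2(\mu,\mu^\times)\le4\int_\Omega|H_\mu(s,t)|\,ds\,dt$.
\end{lemma}

Fix $K\in[J]$. For finite signed measures on $\Omega$ define the semi-inner product
\begin{equation}\label{eq:inner}
\langle\nu,\nu'\rangle=\EE_\eta\sum_{k=1}^K4^{-k}\sum_{A\in Q^k_\eta}\nu(A)\nu'(A),\qquad\|\nu\|^2=\langle\nu,\nu\rangle.
\end{equation}
The test draws $N\sim\mathrm{Poi}(n/2)$ independently of the data, and accepts if $N>n$. Otherwise it keeps the first $N$ observations and sorts them by $Z_i$ into $d$ intervals $C_1,\dots,C_d$ of length $1/d$. Let $\sigma_m$ be the number of observations in bin $m$. When $\sigma_m\ge4$, let $U_m$ be the average of
\[
\kappa_{\mathbf i}=\langle\Phi_{i_1i_2},\Phi_{i_3i_4}\rangle,\qquad\text{where}\quad\Phi_{ij}=\delta_{(X_i,Y_i)}-\delta_{(X_i,Y_j)},
\]
over the ordered quadruples $\mathbf i=(i_1,i_2,i_3,i_4)$ of distinct indices in bin $m$. Put
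\[
T=\sum_{m:\,\sigma_m\ge4}\sigma_mU_m,\qquad\psi_\tau=\one(T\ge\tau)\one(N\le n).
\]
The number $\Phi_{ij}(I\times I')=\one(X_i\in I,Y_i\in I')-\one(X_i\in I)\one(Y_j\in I')$ is the quantity that NWKB call $\phi_{ij}$. Hence for $K=J$ these are exactly their statistic and their test.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $K\in[J]$. If $\tau\ge1000(L+1)^2K\sqrt d$ and $\varepsilon\ge25(\tau/n)^{1/4}$, then
\[
\sup_{p\in\cP_0^W(L)}\EE_p\psi_\tau\le\frac1{10},\qquad
\sup_{p\in\cP_1^W(L,\varepsilon)}\EE_p(1-\psi_\tau)\le\frac1{10}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Both errors are at most $1/10$ in each of the following cases.
\begin{enumerate}
\item $K=J$, $\tau=\zeta\sqrt d\log_2^2d$ with $\zeta\ge2000(L+1)^2$, and $\varepsilon\ge40\zeta^{1/4}(\log_2d)^{1/2}d^{-1/2}$.
\item $K=1$, $\tau=1000(L+1)^2\sqrt d$, and $\varepsilon\ge160\sqrt{L+1}\,n^{-1/5}$.
\end{enumerate}
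\end{corollary}

\begin{proof}
In the first case use $J\le2\log_2^2d$ and $\sqrt d/n\le6/d^2$. In the second use $\sqrt d/n\le\sqrt2\,n^{-4/5}$.
\end{proof}

We compare this with the work of NWKB in two respects.
\begin{enumerate}
\item \emph{The statement.} Their main theorem concerns the test in the first case of Corollary~\ref{cor}. For large constants $\zeta,c$ and $\varepsilon>c(\log_2d)^{3/4}d^{-1/2}$, it bounds the errors by $1/10$ and $1/10+e^{-n/8}$. Since $\log_2d\ge1$, the corollary contains that theorem. (The condition $n\ge2$ is implicit there, as $T=\tau=0$ when $n=1$.) The second case removes the logarithm from the bound on $\varepsilon_n$.
\item \emph{The proof.} Their argument uses the multiscale bound of \citet{weed2019}, a discretized form of the embedding of \citet{indyk2003}, a binning lemma for $W_2$, two Poisson moment estimates of \citet{canonne2018}, separate treatments of heavy and light bins, and a variance lemma of \citet{neykov2021}. Lemma~\ref{lem:transport} and the three short lemmas below replace all of these. We keep their use of Chebyshev's inequality and their representation of the null bias as a covariance. We also keep the elementary observation behind the Indyk--Thaper embedding, that a randomly shifted grid seldom separates nearby points.
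\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $p$ be smooth, let $\pi_m=\PP(Z\in C_m)$, and ignore bins with $\pi_m=0$. Write $\bar\mu_m$ for the law of $(X,Y)$ given $Z\in C_m$, and set
\[
\Delta_m=\bar\mu_m-\bar\mu_m^\times,\qquad\theta_m=\|\Delta_m\|,\qquad\rho=\frac{L+1}d\ge\frac Ld+h.
\]
The law $\bar\mu_m$ is a mixture of the laws $\mu_{z'}$, $z'\in C_m$. By Fact~\ref{fact}(1), every $z\in C_m$ therefore satisfies $W_1(\mu_z,\bar\mu_m)\le L/d$, and there is a coupling with
\begin{equation}\label{eq:coupling}
(X,Y)\sim\mu_z,\qquad(X',Y')\sim\bar\mu_m,\qquad\EE|X-X'|\le L/d,\qquad\EE|Y-Y'|\le L/d.
\end{equation}

\subsubsection{Analysis of the Expectation}

Suppose $N\le n$, and let $\cF$ record $N$ and the bin of each retained observation. Given $\cF$, the pairs $(X_i,Y_i)$ are independent, and those in bin $m$ have law $\bar\mu_m$. For $i\ne j$ in that bin, $\Phi_{ij}$ has mean $\Delta_m$. Moreover $\|\Phi_{ij}\|^2\le2\sum_{k\ge1}4^{-k}\le1$, so $\theta_m\le1$. The two arguments of $\kappa_{\mathbf i}$ are independent, and so
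\[
S:=\EE[T\mid\cF]=\sum_{m:\,\sigma_m\ge4}\sigma_m\theta_m^2.
\]

\paragraph{Analysis under the Alternative Hypothesis.}
Here only the term $k=1$ of \eqref{eq:inner} is needed.

\begin{lemma}\label{lem:alt}
If $p\in\cP_1^W(L,\varepsilon)$, then $\varepsilon^2\le25\sum_m\pi_m\theta_m+8\rho$.
\end{lemma}

\begin{proof}
The quadrant $[0,\eta_1)\times[0,\eta_2)$ is a union of at most four cells of $Q^1_\eta$. Hence
\[
\EE_\eta H_{\bar\mu_m}(\eta)^2\le4\,\EE_\eta\sum_{A\in Q^1_\eta}\Delta_m(A)^2\le16\theta_m^2.
\]
Fix $z\in C_m$, take the coupling \eqref{eq:coupling}, and let $\hat s$ denote $s$ rounded up to $G$. The set of $s\in[0,1]$ with $\one(X<s)\ne\one(X'<\hat s)$ has length at most $|X-X'|+h$, and likewise for $Y$. Integrating Fact~\ref{fact}(2) gives
\[
\int_\Omega|H_{\mu_z}|\le\int_\Omega|H_{\bar\mu_m}(\hat s,\hat t)|\,ds\,dt+2\rho
\le(1+h)^2\,\EE_\eta|H_{\bar\mu_m}(\eta)|+2\rho\le\frac{25}4\theta_m+2\rho.
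\]
By Lemma~\ref{lem:transport}, $W_2^2(\mu_z,\mu_z^\times)\le25\theta_m+8\rho$. Now average over $z$. Taking $q_{X,Y|Z=z}=\mu_z^\times$ in the separation condition, Jensen's inequality gives $\varepsilon^2\le\EE_ZW_2^2(\mu_Z,\mu_Z^\times)$.
\end{proof}

\paragraph{Analysis under the Null Hypothesis.}
Binning creates some dependence, and each resolution sees at most a constant times $\rho^2$ of it.

\begin{lemma}\label{lem:null}
If $p\in\cP_0^W(L)$, then $\theta_m^2\le16K\rho^2$ for every $m$.
\end{lemma}

\begin{proof}
Let $\alpha_z$ and $\beta_z$ be the two marginals of the signed measure $\mu_z-\bar\mu_m$, and let $\EE_m$ denote expectation given $Z\in C_m$. Conditional independence gives $\Delta_m(I\times I')=\EE_m[\alpha_Z(I)\beta_Z(I')]$. By the Cauchy--Schwarz inequality and the independence of $\eta_1$ and $\eta_2$,
\begin{equation}\label{eq:factor}
\EE_\eta\sum_{A\in Q_\eta^k}\Delta_m(A)^2\le
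\Big(\EE_m\EE_{\eta_1}\sum_{I\in\cI^k_{\eta_1}}\alpha_Z(I)^2\Big)
\Big(\EE_m\EE_{\eta_2}\sum_{I'\in\cI^k_{\eta_2}}\beta_Z(I')^2\Big).
\end{equation}
The partition $\cI^k_{\eta_1}$ separates two points $x<x'$ only if some point of $G\cap(x,x']$ lies in $\eta_1+2^{-k}\ZZ$. There are at most $1+|x-x'|/h$ candidates, and each lies in that set with probability at most $(2^k+1)h\le2^{k+1}h$. So for $z\in C_m$, with the coupling \eqref{eq:coupling} independent of $\eta$,
\[
\EE_{\eta_1}\sum_I\alpha_z(I)^2\le\EE_{\eta_1}\sum_I|\alpha_z(I)|
\le2\,\PP\big(\cI^k_{\eta_1}\text{ separates }X\text{ and }X'\big)\le2^{k+2}\rho.
\]
The same bound holds for $\beta_z$. Thus \eqref{eq:factor} is at most $16\cdot4^k\rho^2$. Multiply by $4^{-k}$ and sum over $k\le K$.
\end{proof}

\subsubsection{On a Regularization of Lasry and Lions}\label{sec:transport}

To prove the transport inequality, we replace the two dual potentials by a single function with bounded second derivatives.

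\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Let $a,b$ be as in Fact~\ref{fact}(1) with $\ell=2$. For $u,w\in\RR^2$ define
\[
f(w)=\min_{v\in\Omega}\big\{b(v)+|w-v|^2\big\},\qquad
g(u)=\sup_{w\in\RR^2}\big\{f(w)-2|w-u|^2\big\}.
\]
The function $g$ is finite because $f(w)\le b(0)+|w|^2$. For $u\in\Omega$, the choice $w=u$ gives $g(u)\ge f(u)\ge a(u)$, and the choice $v=u$ gives $g(u)\le b(u)$. By duality it therefore suffices to show that
\begin{equation}\label{eq:goal}
\int g\,d(\mu-\mu^\times)\le4\int_\Omega|H_\mu|.
\end{equation}
The function $g(u)+2|u|^2$ is convex, being a supremum of affine functions. Similarly $f(w)-|w|^2$ is concave. Hence
\[
g(u)-2|u|^2=\sup_{w}\big\{f(w)-|w|^2-|w-2u|^2\big\}
\]
is concave, since the expression in braces is jointly concave in $(u,w)$. Mollifying $g$ preserves the convexity of $g+2|\cdot|^2$ and the concavity of $g-2|\cdot|^2$, and it approximates the continuous function $g$ uniformly on $\Omega$. So in proving \eqref{eq:goal} we may assume that $g$ is $C^2$. Its Hessian then has eigenvalues in $[-4,4]$, whence $|\partial_1\partial_2g|\le4$. Finally,
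\[
g(x,y)=g(x,1)+g(1,y)-g(1,1)+\int_\Omega\one(x<s)\one(y<t)\,\partial_1\partial_2g(s,t)\,ds\,dt.
\]
Both marginals of $\mu-\mu^\times$ vanish, so $\int g\,d(\mu-\mu^\times)=\int_\Omega H_\mu\,\partial_1\partial_2g$. This gives \eqref{eq:goal}.
\end{proof}

\subsubsection{Analysis of the Variance}

Only the conditional variance is needed. We bound it by the classical count of overlapping index sets \citep{hoeffding1948a}.

\begin{lemma}\label{lem:var}
$\Var(T\mid\cF)\le16S+96d$.
\end{lemma}

\begin{proof}
Work given $\cF$, and fix a bin with $\sigma_m\ge4$. The variance of $U_m$ is the average, over all pairs of quadruples, of $\Cov(\kappa_{\mathbf i},\kappa_{\mathbf j})=\EE[\kappa_{\mathbf i}\kappa_{\mathbf j}]-\theta_m^4$. Disjoint quadruples contribute zero.

Suppose $\mathbf i$ and $\mathbf j$ share exactly one index, which happens for a fraction at most $16/\sigma_m$ of the pairs. Each of $\kappa_{\mathbf i}$ and $\kappa_{\mathbf j}$ has one argument that avoids this index and is thus independent of the other three arguments. Integrating out these two arguments, and writing $\Phi,\Phi'$ for the remaining two, we get
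\[
\EE[\kappa_{\mathbf i}\kappa_{\mathbf j}]=\EE\big[\langle\Phi,\Delta_m\rangle\langle\Phi',\Delta_m\rangle\big]\le\theta_m^2.
\]
The fraction of pairs sharing two or more indices is at most $\binom42\frac{4\cdot3}{\sigma_m(\sigma_m-1)}\le96/\sigma_m^2$, and for these we use $|\kappa_{\mathbf i}\kappa_{\mathbf j}|\le1$. Hence $\Var(\sigma_mU_m)\le16\sigma_m\theta_m^2+96$. The bins are independent, so these variances add.
\end{proof}

\subsection{Putting Things Together}

Put $r=\sqrt{\tau/n}$. The assumption on $\tau$, together with $n\le d^{5/2}\le6n$, gives
\begin{equation}\label{eq:sizes}
\tau\ge1000\sqrt d,\qquad r^2\ge1000K\rho^2,\qquad nr=\sqrt{n\tau}\ge3d.
\end{equation}

Under the null, the test can reject only when $N\le n$. In that case Lemma~\ref{lem:null} gives $S\le16K\rho^2n\le\tau/2$. By Chebyshev's inequality and Lemma~\ref{lem:var},
\[
\PP(T\ge\tau\mid\cF)\le\frac{8\tau+96d}{(\tau/2)^2}=\frac{32}\tau+\frac{384d}{\tau^2}\le\frac1{30}.
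\]

Under the alternative, we have $\varepsilon^2\ge625r$ and $8\rho\le r$, so Lemma~\ref{lem:alt} gives $\bar\theta:=\sum_m\pi_m\theta_m\ge24r$. In particular $r\le1$, and so $n\ge nr\ge\tau\ge1000$. By Chebyshev's inequality, $n/4\le N\le n$ outside an event of probability at most $8/n\le1/100$.

Fix such a value of $N$. Then $V=\sum_m\sigma_m\theta_m$ is a sum of $N$ independent $[0,1]$-valued variables with mean $\bar\theta$. Thus $\Var V\le\EE V$ and $\EE V=N\bar\theta\ge6nr$. It follows that $V\ge3nr$ outside an event of probability at most $4/(6nr)\le1/100$. The bins with $\sigma_m\le3$ contribute at most $3d$ to $V$. So when $V\ge3nr$, the Cauchy--Schwarz inequality and \eqref{eq:sizes} yield
\[
\sqrt{nS}\ge\sum_{m:\,\sigma_m\ge4}\sigma_m\theta_m\ge V-3d\ge2nr.
\]
This says that $S\ge4\tau$, and then Lemma~\ref{lem:var} gives
\[
\PP(T<\tau\mid\cF)\le\frac{16S+96d}{(S/2)^2}\le\frac{16}\tau+\frac{24d}{\tau^2}\le\frac1{30}.
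\]
The type II error is therefore at most $1/100+1/100+1/30<1/10$. Theorem~\ref{thm:main} is proved.\qed

\section{Lower Bound}\label{sec:lower}

The following bound is due to NWKB, apart from the explicit constant, and it plays no part in the proof above. We include a verification so that the conclusion $\varepsilon_n\asymp n^{-1/5}$ is self-contained. It uses their four-point construction and the usual second moment method \citep{ingster2003}.

\begin{theorem}[\citealp{neykov2023}]\label{thm:lower}
Let $\lambda=\min(L,1)$. Then $\varepsilon_n\ge\sqrt\lambda\,n^{-1/5}/23$.
\end{theorem}

\begin{proof}
For $\omega\in\{-1,1\}^d$ and $z\in C_m$, let $\xi_\omega(z)=\lambda\omega_m\dist(z,d^{-1}\ZZ)$. Under $p^\omega$, let $Z$ be uniform and let $\mu_z$ give mass $(1+(-1)^{x+y}\xi_\omega(z))/4$ to $(x,y)\in\{0,1\}^2$. Replacing $\xi_\omega$ by zero defines $p^0\in\cP_0^W(L)$. Each $p^\omega$ is smooth, since $\xi_\omega$ is $\lambda$-Lipschitz and moving mass along two sides of the square shows $W_1(\mu_z,\mu_{z'})\le|\xi_\omega(z)-\xi_\omega(z')|/2$.

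For the separation, let $\nu$ be any product law on $\Omega$, and couple $(X,Y)\sim\mu_z$ with $(X',Y')\sim\nu$ optimally for $W_2$. The variables $X''=\one(X'>1/2)$ and $Y''=\one(Y'>1/2)$ are independent. By Fact~\ref{fact}(2) and Markov's inequality,
\[
|\xi_\omega(z)|/4=|\Cov(X,Y)|\le\PP(X\ne X'')+\PP(Y\ne Y'')\le4W_2^2(\mu_z,\nu).
\]
As $|\xi_\omega(Z)|\ge\lambda/(4d)$ with probability $1/2$, we get $p^\omega\in\cP_1^W(L,\varepsilon)$ for all $\varepsilon\le\sqrt{\lambda/d}/16$.

Let $\chi^2$ be the chi-squared divergence of the uniform mixture of the laws $(p^\omega)^{\otimes n}$ from $(p^0)^{\otimes n}$. With $\omega,\omega'$ independent and uniform,
\[
1+\chi^2=\EE\Big(1+\int_0^1\xi_\omega\xi_{\omega'}\Big)^n
\le\EE\exp\Big(\frac{n\lambda^2}{12d^3}\sum_m\omega_m\omega_m'\Big)
\le\exp\Big(\frac{n^2}{288d^5}\Big)\le e^{1/288}.
\]
For these $\varepsilon$, every test thus has risk at least $1-\sqrt{\chi^2}/2>1/3$. Since $d\le2n^{2/5}$, the claim follows.
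\end{proof}

\section{Discussion}\label{sec:discussion}

Corollary~\ref{cor} and Theorem~\ref{thm:lower} show that the critical radius has order exactly $n^{-1/5}$ for fixed $L$, and that a shifted grid of side $1/2$ suffices to attain it. In our bounds the finer grids only add to the bias under the null.

One can also dispense with grids. Replace \eqref{eq:inner} by the $L_2(\Omega)$ inner product of the distribution functions of $\nu$ and $\nu'$. Then $\theta_m^2=\int_\Omega H_{\bar\mu_m}^2$, which is a constant multiple of the squared distance covariance of \citet{szekely2007}. We still have $\|\Phi_{ij}\|\le1$. The coupling \eqref{eq:coupling} gives $\int_\Omega|H_{\mu_z}|\le\theta_m+2L/d$ and $\int_0^1\alpha_z([0,s))^2\,ds\le L/d$, and likewise for $\beta_z$. Hence Lemmas~\ref{lem:alt}, \ref{lem:null} and \ref{lem:var} hold as stated for $K=1$, and the binned distance covariance test is also minimax optimal.

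Our argument uses that $X$ and $Y$ are scalar, through the integration by parts in Lemma~\ref{lem:transport}. It does not settle two questions raised by NWKB: the rate for multivariate observations, and the calibration of the threshold by local permutations.

\begin{thebibliography}{99}

\bibitem[Bernard(2010)]{bernard2010}
P.~Bernard.
Lasry--Lions regularization and a lemma of Ilmanen.
\emph{Rendiconti del Seminario Matematico della Universit\`a di Padova}, 124:221--229, 2010.

\bibitem[Bo{\l}botowski and Bouchitt\'e(2025)]{bolbotowski2025}
K.~Bo{\l}botowski and G.~Bouchitt\'e.
Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\mathbb R^d)$.
arXiv:2511.00232, 2025.

\bibitem[Bourguin et~al.(2026)]{bourguin2026}
S.~Bourguin, C.~A. Tudor, and J.~Zurcher.
A quantitative independence criterion for multiple stochastic integrals.
arXiv:2612.12100, 2026.

\bibitem[Canonne et~al.(2018)]{canonne2018}
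C.~L. Canonne, I.~Diakonikolas, D.~M. Kane, and A.~Stewart.
Testing conditional independence of discrete distributions.
In \emph{Proceedings of the 50th ACM Symposium on Theory of Computing}, 2018.

\bibitem[Hoeffding(1940)]{hoeffding1940}
W.~Hoeffding.
Ma{\ss}stabinvariante Korrelationstheorie.
\emph{Schriften des Mathematischen Instituts und des Instituts f\"ur Angewandte Mathematik der Universit\"at Berlin}, 5, 1940.

\bibitem[Hoeffding(1948a)]{hoeffding1948a}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Annals of Mathematical Statistics}, 19:293--325, 1948.

\bibitem[Hoeffding(1948b)]{hoeffding1948b}
W.~Hoeffding.
A non-parametric test of independence.
\emph{Annals of Mathematical Statistics}, 19:546--557, 1948.

\bibitem[Indyk and Thaper(2003)]{indyk2003}
P.~Indyk and N.~Thaper.
Fast image retrieval via embeddings.
In \emph{3rd International Workshop on Statistical and Computational Theories of Vision}, 2003.

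\bibitem[Ingster and Suslina(2003)]{ingster2003}
Yu.~I. Ingster and I.~A. Suslina.
\emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
Springer, 2003.

\bibitem[Lasry and Lions(1986)]{lasry1986}
J.-M. Lasry and P.-L. Lions.
A remark on regularization in Hilbert spaces.
\emph{Israel Journal of Mathematics}, 55:257--266, 1986.

\bibitem[Lee et~al.(2026)]{lee2026}
B.~Lee, I.~Kim, and C.~Park.
Minimax Wasserstein testing under differential privacy.
arXiv:2610.14432, 2026.

\bibitem[Neykov et~al.(2021)]{neykov2021}
M.~Neykov, S.~Balakrishnan, and L.~Wasserman.
Minimax optimal conditional independence testing.
\emph{Annals of Statistics}, 49(4):2151--2177, 2021.

\bibitem[Neykov et~al.(2023)]{neykov2023}
M.~Neykov, L.~Wasserman, I.~Kim, and S.~Balakrishnan.
Nearly minimax optimal Wasserstein conditional independence testing.
arXiv:2308.08672, 2023. Also in \emph{Information and Inference}; our comparisons refer to the arXiv version.

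\bibitem[Rio(2009)]{rio2009}
E.~Rio.
Upper bounds for minimal distances in the central limit theorem.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 45(3):802--817, 2009.

\bibitem[Shah and Peters(2020)]{shah2020}
R.~D. Shah and J.~Peters.
The hardness of conditional independence testing and the generalised covariance measure.
\emph{Annals of Statistics}, 48(3):1514--1538, 2020.

\bibitem[Sz\'ekely et~al.(2007)]{szekely2007}
G.~J. Sz\'ekely, M.~L. Rizzo, and N.~K. Bakirov.
Measuring and testing dependence by correlation of distances.
\emph{Annals of Statistics}, 35(6):2769--2794, 2007.

\bibitem[Villani(2009)]{villani2009}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem[Warren(2021)]{warren2021}
A.~Warren.
Wasserstein conditional independence testing.
arXiv:2107.14184, 2021.

\bibitem[Weed and Bach(2019)]{weed2019}
J.~Weed and F.~Bach.
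Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance.
\emph{Bernoulli}, 25(4A):2620--2648, 2019.

\end{thebibliography}

\end{document}
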